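\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\tf}{\mathfrak t}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\title{Spin Calogero-Moser chains are integrable on every symplectic leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

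\begin{document}

\begin{abstract}
We prove that periodic and open classical spin Calogero-Moser chains are superintegrable on every symplectic leaf of their singular phase spaces. The group, its real form, the boundary involutions and the coadjoint orbits are arbitrary. We also prove that on every leaf the chains are Liouville integrable, with explicit polynomial integrals.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{1} Spin Calogero-Moser (CM) systems arise by Hamiltonian reduction of the free motion on a Lie group. Reshetikhin established their superintegrability in \cite{R1}, \cite{R3}. In \cite{R} he introduced periodic and open spin CM chains and stated a superintegrability theorem for them. That theorem assumes that the group is split and that the orbits are nonzero, and it concerns the largest stratum of the phase space. Smaller strata and non-split groups were left open.

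For compact groups, general results on integrability after reduction are due to Zung \cite{Z}, and Feh\'er and Fairon \cite{FF} treat all leaves in a dense open part of the Poisson quotient. Smaller strata have been studied for the periodic chain with one site. Chen, Jiang, Reshetikhin and Xiao \cite{CJRX} settled the case of $SU(3)$. Ma and Zhang \cite{MZ} treated $SU(N)$ and all orbit types which occur over an open dense set of simple spectra. Liouville integrability of spin CM systems on generic leaves was proved by Li and Nie \cite{LN}.

In this paper we prove both kinds of integrability for all chains and all leaves.

\subsection*{2} Recall that a superintegrable system on a symplectic manifold $L$ is a pair of Poisson submersions
\[
L\stackrel{p_1}{\longrightarrow}\cP_L\stackrel{p_2}{\longrightarrow}\cB_L,\qquad \dim L=\dim\cP_L+\dim\cB_L,
\]
where the bracket on $\cB_L$ is zero. The fibers of $p_1$ are then isotropic, and the components of the fibers of $p_2$ are symplectic leaves. Functions on $\cB_L$ are the Hamiltonians, and functions on $\cP_L$ are their conservation laws. As usual, the maps are required to be submersions only on a dense open subset.

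\subsection*{3} Let $G$ be a connected complex reductive group. Real forms are discussed in section \ref{s-chains}. Put $E=\mathbb Z/n$ for the periodic chain and $E=\{0,\dots,n\}$ for the open chain. Using right translations, write points of $T^*G^E$ as $(x_i,g_i)_{i\in E}$, and set $y_{i+1}=-\Ad^*_{g_i^{-1}}x_i$.

The gauge group $H$ acts by $g_i\mapsto h_ig_ih_{i+1}^{-1}$. In the periodic case $H=G^{n}$, and the moment map $\mu$ has components
\[
\mu_i=x_i+y_i,\qquad 1\le i\le n .
\]
In the open case $H=K_\ell\times G^{n}\times K_r$, where $K_\ell,K_r$ are the identity components of the fixed point groups of two involutions $\theta_\ell,\theta_r$ of $G$. Here $\mu$ has two more components, $\mu_\ell=x_0|_{\kf_\ell}$ and $\mu_r=y_{n+1}|_{\kf_r}$.

A coadjoint orbit $\cO$ of $H$ is a collection of orbits $\cO_1,\dots,\cO_n\subset\g^*$, together with orbits of $K_\ell$ and $K_r$ in the open case. The phase space is the GIT quotient $\cS(\cO)=\mu^{-1}(\overline\cO)\git H$. It is a finite union of symplectic leaves of $T^*G^E\git H$. The Hamiltonians are the functions $c(x_i)$ with $c\in\CC[\g^*]^G$. The conservation laws are the gauge invariant polynomials in all the $x_i$ and $y_i$.

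\subsection*{4} Our first result is that these Hamiltonians and conservation laws form a superintegrable system on \emph{every} leaf (Theorem \ref{t-chains}). Nothing is assumed about the orbits, the stabilizers, or the regularity of $x_i$ and $g_i$. Moreover, all fibers of $p_1$ are isotropic, including the singular ones.

We deduce this from Theorem \ref{t-super}, which applies to the reduction of the cotangent bundle of any smooth affine spherical variety by any connected reductive subgroup. It also covers the critical points of $p_1$ and $p_2$ and the non-closed gauge orbits: all of $\mu^{-1}(\cO)$ splits into finitely many smooth presymplectic pieces, on each of which the ranks are constant and the dimensions balance.

In section \ref{s-rank} we compute the number of independent Hamiltonians. The values found in \cite{R} are recovered for simple $\g$. For semisimple $\g$ they need a correction.

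\subsection*{5} Our second result is that the Hamiltonians extend to a Liouville integrable system on every leaf. The integrals are the coefficients of the following polynomials in $t$:
\begin{equation}\label{e-int}
c(x_i+ty_i)\quad(1\le i\le n),\qquad c(x_0+t\,\theta_\ell x_0),\qquad c(y_{n+1}+t\,\theta_ry_{n+1}).
\end{equation}
Here $c\in\CC[\g^*]^G$, and the last two occur only in the open case.

Integrals of this form are well known. Panyushev and Yakimova \cite{PY} proved that the commutative algebra attached in this way to an involution has maximal transcendence degree. This is a statement about generic leaves, and it does not pass to special ones, where many of the integrals become dependent. We show instead that all joint level sets are isotropic. The idea is borrowed from the proof that the global nilpotent cone is Lagrangian \cite{Gi}, where a Higgs field is put in triangular form over the curve. See \cite{BKV}, \cite{LL} for Hitchin systems with poles. In our situation the idea becomes a short residue computation, Proposition \ref{p-res}.

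\subsection*{6} The paper is organized as follows. Section \ref{s-phase} describes the phase spaces and their leaves. Superintegrability is proved in section \ref{s-super} and Liouville integrability in section \ref{s-liou}. In section \ref{s-appl} we return to periodic and open chains, pass to real forms, and count the Hamiltonians.

\section{The phase space and its symplectic leaves}\label{s-phase}

\subsection{The phase space as a Hamiltonian reduction}\label{s-set}
Let $\Gamma$ be a connected complex reductive group with Lie algebra $\q$, and let $H\subset\Gamma$ be a connected reductive subgroup. The trace form $(\cdot,\cdot)$ of a faithful representation of $\Gamma$ is nondegenerate on $\q$ and on $\hh$. We use it to identify these algebras with their duals, so that restriction of functionals becomes the orthogonal projection $\pi:\q\to\hh$. We write $g\xi$ for $\Ad_g\xi$. We will often use Kostant's theorem that each fiber of $\q\to\q\git\Gamma$ contains finitely many orbits \cite{Ko}.

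Let $X$ be a smooth affine $\Gamma$-variety on which a Borel subgroup has finitely many orbits. Let $M=T^*X$, with tautological form $\lambda$, symplectic form $\omega=-d\lambda$ and moment map $\Phi:M\to\q$. The moment map of $H$ is $\mu=\pi\Phi$. Hamiltonian vector fields are defined by $\omega(v_f,\cdot)=df$. Fix an $H$-orbit $\cO\subset\hh$ and put
\[
\cN=\mu^{-1}(\cO),\qquad \cP=\q\git H,\qquad \cB=\q\git\Gamma .
\]
Let $p_1:M\to\cP$ be induced by $\Phi$, let $p_2:\cP\to\cB$ be the natural map, and let $p=p_2p_1$. Set
\[
I=p^*\CC[\cB]\ \subset\ J=p_1^*\CC[\cP].
\]
Then $\{I,J\}=0$. We write $V_I(m)$ and $V_J(m)$ for the spans of the Hamiltonian vectors of $I$ and $J$ at $m$.

The chains are the case $X=G^E$, $\Gamma=G^E\times G^E$, $\Phi=(x_i,y_{i+1})_{i\in E}$. The finiteness assumption is then the Bruhat decomposition.

\subsection{The reduced form}
A \emph{family} is a morphism from a smooth irreducible variety $W$. To prove that a differential form on $W$ vanishes, we may replace $W$ by any smooth irreducible variety dominating it. We call this a \emph{base change}. If a family takes values in a finite union of images of morphisms, then after a base change it lifts along one of them.

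If a family $\xi:W\to\q$ takes values in one orbit, let $\kappa(\xi)$ be the pull-back of the Kirillov-Kostant form. For families $g$ in $\Gamma$ and $m$ in $M$ we have
\begin{equation}\label{e-gauge}
\kappa(g\xi)=\kappa(\xi)-d\,(g\xi,\,dg\,g^{-1}),\qquad
(gm)^*\omega=m^*\omega-d\,(\Phi(gm),\,dg\,g^{-1}).
\end{equation}
For constant $\xi$ the first formula is the Maurer-Cartan equation. In general it follows by writing $\xi=g'\xi_0$ with constant $\xi_0$ after a base change. The second follows from the invariance of $\lambda$ and the definition of $\Phi$. Note that $\kappa(-\xi)=-\kappa(\xi)$, and that for a family in one $H$-orbit in $\hh$ the forms $\kappa$ computed for $H$ and for $\Gamma$ agree.

The \emph{reduced form} $\Omega$ is defined on families $m$ in $\cN$, in particular on smooth subvarieties of $\cN$, by
\[
m^*\Omega=m^*\omega-\kappa(\mu\circ m).
\]
By \eqref{e-gauge} it is gauge invariant: $(hm)^*\Omega=m^*\Omega$ for any family $h$ in $H$. A subset is \emph{isotropic} for a form if the form vanishes on all families in this subset.

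The next lemma is standard; part (b) is contained in \cite[Theorem 3.3.7]{CG}.

\begin{lemma}\label{l-borel}
Let $B\subset\Gamma$ be a Borel subgroup, let $\nn=[\bb,\bb]$, and let $\chi\in\bb$.
\begin{itemize}
\item[(a)] The set $\Phi^{-1}(\chi+\nn)$ is isotropic for $\omega$.
\item[(b)] If a family $\xi$ takes values in $\chi+\nn$ and in one orbit, then $\kappa(\xi)=0$.
\item[(c)] If $m$ is a family in $M$ and $\Phi\circ m$ takes values in one orbit, then $m^*\omega=\kappa(\Phi\circ m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\bb\perp\nn$, all elements of $\chi+\nn$ define the same functional on $\bb$, and this functional is a character. So for a family $b$ in $B$ the form $(\chi,db\,b^{-1})=(\chi,b^{-1}db)$ is closed.

(a) After a base change, the projection of a family $m$ to $X$ has the form $b\,q_0$ with constant $q_0$. Then $m^*\lambda=(\chi,db\,b^{-1})$ is closed.

(b) Let $\xi_0$ be one of the values of $\xi$. After a base change, $\xi=g\xi_0$ and $g=b_1wb_2$, where $b_1,b_2$ are families in $B$ and $w$ is constant. The form
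\[
(\xi,dg\,g^{-1})=(\xi,db_1b_1^{-1})+(\xi_0,b_2^{-1}db_2)
\]
is closed, so $\kappa(\xi)=0$ by \eqref{e-gauge}.

(c) After a base change, $m=gm'$ with $\Phi\circ m'$ constant. This constant lies in some Borel subalgebra, so $m'^*\omega=0$ by (a). Now compare the two formulas in \eqref{e-gauge}.
\end{proof}

\subsection{Symplectic leaves}\label{s-leaves}
We need two facts about a smooth affine $H$-variety $Y$. The first is Luna's stratification \cite{Lu}. Let $Y_{(S)}$ be the set of points whose orbit is closed and whose stabilizer is conjugate to $S$. Only finitely many of these sets are nonempty, and for them $S$ is reductive. Each is smooth, locally closed, and open in the set of all points with stabilizer conjugate to $S$. Its tangent space at $y$ is $\hh y+(T_yY)^{H_y}$, and it is a bundle with fiber $H/S$ over a smooth subvariety of $Y\git H$. The second fact is the following.

\begin{lemma}\label{l-diff}
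If $Hy$ is closed, the differentials at $y$ of functions in $\CC[Y]^H$ are exactly the $H_y$-invariant covectors which annihilate $\hh y$.
\end{lemma}

\begin{proof}
Such a covector extends to an invariant section of the conormal bundle of $Hy$. The ideal of $Hy$ surjects onto the sections of this bundle. Since $H$ is reductive, the surjection persists on invariants. The converse is clear.
\end{proof}

Call a locally closed $H$-stable subvariety $Z\subset\cN$ \emph{admissible} if every trajectory of $v_f$, $f\in J$, which starts in $Z$ stays in $Z$ for a short time. Flows of invariant functions preserve $\mu$, so $\cN$ itself is admissible. Irreducible components of admissible subvarieties are admissible. On the smooth locus of an admissible $Z$ we have
\begin{equation}\label{e-ham}
\Omega(v_f,\cdot)=df|_{TZ},\qquad f\in J,
\end{equation}
because $d\mu(v_f)=0$.

The following description of leaves is known; compare \cite{SL}, \cite{Lo}.

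\begin{lemma}\label{l-leaf}
Let $Z$ be an irreducible component of $M_{(S)}\cap\cN$. Then $Z$ is smooth and admissible,
\[
T_mZ=\hh m+(\ker d\mu_m)^{H_m},\qquad \ker\Omega|_{T_mZ}=\hh m ,
\]
and $L=Z/H$ is a symplectic leaf of $M\git H$.
\end{lemma}

\begin{proof}
The local flow of any $f\in\CC[M]^H$ preserves $\mu$ and all stabilizers. Hence it locally preserves $Y=M_{(S)}\cap\cN$, which gives admissibility.

Let $m\in Y$ and $H_m=S$. If $u\in(T_mM)^S$ and $d\mu(u)$ is tangent to $\cO$, then $d\mu(u)=[a,\mu(m)]$ for some $a\in\hh^S$, since $S$ is reductive. Therefore $T_mY\subset\hh m+(\ker d\mu_m)^S$. As $\ker d\mu_m$ is the $\omega$-orthogonal of $\hh m$, Lemma \ref{l-diff} shows that $(\ker d\mu_m)^S$ consists of the vectors $v_f(m)$ with $f\in\CC[M]^H$. So $T_mY$ is spanned by vector fields whose flows preserve $Y$. Thus $Y$ is smooth and has the stated tangent space.

Formula \eqref{e-ham} holds on $Z$ for all $f\in\CC[M]^H$. An $S$-invariant vector in $\ker\Omega$ is therefore killed by all $df$, and lies in $\hh m$ by Lemma \ref{l-diff}. Conversely, $\hh m\subset\ker\Omega$ by gauge invariance. So $L$ is symplectic, and its tangent spaces are spanned by Hamiltonian vectors.
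\end{proof}

As $\cO$ and $S$ vary these leaves cover $M\git H$, so every leaf is of this form.

\section{Superintegrability on all strata}\label{s-super}

\subsection{The fibers of the two projections}

\begin{lemma}\label{l-iso}
Every fiber of $p_1:\cN\to\cP$ is isotropic for $\Omega$.
\end{lemma}

\begin{proof}
Let $H\xi_0$ be the closed orbit in $\q$ over the given point of $\cP$. Fix a maximal torus $T_0$ of $H_{\xi_0}$. The Hilbert-Mumford criterion \cite{Bi} says that any point of $\q$ whose orbit closure contains $H\xi_0$ is driven to $H\xi_0$ by a one-parameter subgroup of $H$. Hence each point of the fiber is $H$-conjugate to a point $m$ such that
\[
\lim_{t\to0}\gamma(t)\Phi(m)=\xi_0
\]
for a cocharacter $\gamma$ of $T_0$. For the grading defined by $\gamma$, this means that $\xi_0\in\q_0$ and $\Phi(m)\in\xi_0+\q_{>0}$. It follows that $\mu(m)\in\pi\xi_0+\hh_{>0}$.

Only finitely many subspaces $\q_{>0}$ arise from cocharacters of $T_0$. By base change and gauge invariance, it suffices to consider a family $m$ for which these inclusions hold with one fixed $\gamma$. Adding $\q_{>0}$ to a Borel subalgebra of $\q_0$ containing $\xi_0$ gives a Borel subalgebra of $\q$. So $m^*\omega=0$ by Lemma \ref{l-borel}(a). In the same way, Lemma \ref{l-borel}(b) for the group $H$ gives $\kappa(\mu\circ m)=0$.
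\end{proof}

For an irreducible admissible $Z$, let $\cP_Z\subset\cP$ and $\cB_Z\subset\cB$ be the closures of its images. By admissibility, $\cP_Z$ is a Poisson subvariety.

\begin{lemma}\label{l-rank}
The generic rank of the Poisson tensor of $\cP_Z$ is $\dim\cP_Z-\dim\cB_Z$.
\end{lemma}

\begin{proof}
Functions on $\cB_Z$ are central, so the rank is at most this number. We prove the opposite inequality.

The closed $H$-orbits in $\q$ over $\cP_Z$ have finitely many stabilizer types. Their images under $\pi$ lie in finitely many $H$-orbits, because the invariants of $\hh$ are constant on $\cP_Z$. Hence there is a smooth irreducible locally closed $Y\subset\q$, dominating $\cP_Z$, such that:
\begin{itemize}
\item all points of $Y$ have closed $H$-orbits and the same stabilizer $S\subset H$;
\item $\pi(Y)$ lies in one $H$-orbit;
\item the $\Gamma$-orbits of the points of $Y$ have the same dimension.
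\end{itemize}
By the last property and Kostant's theorem, each connected component of a fiber of $Y\to\cB_Z$ lies in one $\Gamma$-orbit.

Take a generic $\xi\in Y$. The tangent space at $\xi$ to this fiber projects onto a subspace of $T\cP_Z$ of dimension $\dim\cP_Z-\dim\cB_Z$. It remains to show that this subspace consists of Hamiltonian vectors.

A vector $u$ tangent to the fiber is $S$-invariant, lies in $[\q,\xi]$, and satisfies $\pi u\in[\hh,\pi\xi]$. Subtracting $[a,\xi]$ for a suitable $a\in\hh^S$ does not change its image in $T\cP$ and achieves $\pi u=0$. Since $S$ is reductive, $u=[a',\xi]$ with $a'\in\q^S$. The condition $\pi u=0$ says that $a'\perp[\hh,\xi]$. By Lemma \ref{l-diff}, $a'=\nabla f(\xi)$ for some $f\in\CC[\q]^H$. So $u$ is the Hamiltonian vector of $f$.
\end{proof}

\subsection{The balance of dimensions}
Let $Z$ be irreducible and admissible. Define $Z^\circ$ as the set of smooth points $m\in Z$ such that:
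\begin{itemize}
\item $p_1(m)$ and $p(m)$ are smooth points of $\cP_Z$ and $\cB_Z$;
\item the ranks of $\Omega$, $dp_1$ and $dp$ on $T_mZ$ are maximal;
\item the Poisson tensor of $\cP_Z$ has maximal rank at $p_1(m)$.
\end{itemize}
This set is Zariski open, dense and $H$-stable. The local flows of $J$ preserve $\Omega$ and $p$, and they cover Hamiltonian flows on $\cP_Z$. Hence both $Z^\circ$ and $Z\setminus Z^\circ$ are admissible.

\begin{theorem}\label{t-super}
Let $Z\subset\cN$ be irreducible and admissible. At every $m\in Z^\circ$ we have
\[
\rk\Omega|_{T_mZ}=\dim\cP_Z+\dim\cB_Z ,
\]
and the following equalities of subspaces of $T_mZ$ hold:
\begin{equation}\label{e-ker}
\ker dp_1=V_I(m)+\ker\Omega,\qquad \ker dp=V_J(m)+\ker\Omega .
\end{equation}
Every admissible subvariety, in particular $\cN$, is a finite disjoint union of irreducible admissible subvarieties $Z$ with $Z=Z^\circ$.
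\end{theorem}

\begin{proof}
Let $D_I\subset D_J$ be the images of $V_I(m)$ and $V_J(m)$ in the symplectic vector space $U=T_mZ/\ker\Omega$. By \eqref{e-ham},
\[
\dim D_J=\dim\cP_Z,\quad \dim D_I=\dim\cB_Z,\quad D_J^\perp=\ker dp_1/\ker\Omega,\quad D_I^\perp=\ker dp/\ker\Omega .
\]
The rank of $\Omega$ on $D_J$ equals the rank of the Poisson tensor of $\cP_Z$. So $D_J\cap D_J^\perp$ has dimension $\dim\cB_Z$ by Lemma \ref{l-rank}. It contains $D_I$, and hence equals $D_I$.

Near $m$ the map $p_1$ has constant rank, so $\ker dp_1$ is the tangent space to its fiber. By Lemma \ref{l-iso}, $D_J^\perp$ is isotropic, that is, $D_J^\perp\subset D_J$. Therefore $D_J^\perp=D_I$ and $D_I^\perp=D_J$. This proves \eqref{e-ker} and gives $\dim U=\dim D_J+\dim D_I$.

For the last statement, remove from an admissible subvariety, for each component $Z$, the points of $Z^\circ$ lying on no other component. What remains is admissible and has smaller dimension. Conclude by induction.
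\end{proof}

For a leaf $L=Z/H$ write $\cP_L=\cP_Z$, $\cB_L=\cB_Z$ and $L^\circ=Z^\circ/H$.

\begin{corollary}\label{c-super}
Let $L$ be any symplectic leaf of $M\git H$. Then all fibers of $p_1:L\to\cP_L$ are isotropic, and
\[
\dim L=\dim\cP_L+\dim\cB_L .
\]
The flows of $I$ on $L$ are complete and preserve $L^\circ$. The maps $L^\circ\to p_1(L^\circ)\to p(L^\circ)$ are Poisson submersions of smooth varieties. The connected components of their fibers are, respectively, the orbits of the flows of $I$ and the symplectic leaves of $p_1(L^\circ)$.
\end{corollary}

\begin{proof}
The flow of $c\circ\Phi$, for $c\in\CC[\q]^\Gamma$, is $m\mapsto\exp(t\nabla c(\Phi(m)))\,m$. It is defined for all $t$, commutes with $H$ and preserves $\Phi$. So it preserves $Z$ and $Z^\circ$. The rest follows from Lemmas \ref{l-leaf} and \ref{l-iso} and Theorem \ref{t-super}.
\end{proof}

\section{Liouville integrability on all strata}\label{s-liou}

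\subsection{The commuting integrals}
Assume now that $H$ is the identity component of the fixed point group of an involution $\theta$ of $\Gamma$. Adding to the faithful representation its twist by $\theta$, we make $(\cdot,\cdot)$ invariant under $\theta$. Write $\xi=\xi_++\xi_-$ with $\theta\xi_\pm=\pm\xi_\pm$, so that $\pi\xi=\xi_+$.

Let $\cA$ be the algebra generated by the pull-backs under $\Phi$ of the functions
\[
\xi\mapsto c(\xi_++t\xi_-),\qquad c\in\CC[\q]^\Gamma,\quad t\in\CC .
\]
It is finitely generated, by the bihomogeneous components of the basic invariants, and $I\subset\cA\subset J$. The next lemma is known, see \cite{PY}.

\begin{lemma}\label{l-comm}
The algebra $\cA$ is Poisson commutative.
\end{lemma}

\begin{proof}
Let $a=\nabla c(\xi_++s\xi_-)$ and $b=\nabla c'(\xi_++t\xi_-)$. The gradients of the two corresponding functions of $\xi$ are $a_++sa_-$ and $b_++tb_-$. So their bracket is a linear combination of the four numbers $A_{\epsilon\epsilon'}=(\xi,[a_\epsilon,b_{\epsilon'}])$. Pair the identity $[\xi_++s\xi_-,a]=0$ with $b_\pm$, and the identity $[\xi_++t\xi_-,b]=0$ with $a_\pm$. We get
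\[
A_{++}+sA_{-+}=A_{--}+sA_{+-}=A_{++}+tA_{+-}=A_{--}+tA_{-+}=0 .
\]
For $s^2\ne t^2$ all four numbers vanish. The remaining cases follow by continuity.
\end{proof}

\subsection{A residue identity}

\begin{proposition}\label{p-res}
Let $x,y:W\to\q$ be families such that $c(x+ty)$ is constant on $W$ for all $c\in\CC[\q]^\Gamma$ and $t\in\CC$. Suppose that each of $x$, $y$, $x+y$ takes values in one orbit. Then
\[
\kappa(x+y)=\kappa(x)+\kappa(y).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an extension of $\kappa$.} Fix a Borel subgroup $B$ and a Cartan subalgebra $\tf\subset\bb$. Consider families $\xi$ in $\q$ and $\beta$ in $\Gamma/B$ such that the invariants of $\xi$ are constant and $\xi$ lies in the Borel subalgebra $\bb_\beta$. Zariski locally $\beta=gB$ for a family $g$ in $\Gamma$, and then $g^{-1}\xi\in\chi+\nn$ with $\chi\in\tf$. The invariants of $\xi$ determine $\chi$ up to the Weyl group, so $\chi$ is constant. Put
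\[
\sigma(\xi,\beta)=-d\,(\xi,dg\,g^{-1}).
\]
Replacing $g$ by $gb$ adds $-d(\chi,db\,b^{-1})=0$, so $\sigma$ is a well defined 2-form on $W$. If $\xi$ takes values in one orbit, then $\kappa(g^{-1}\xi)=0$ by Lemma \ref{l-borel}(b), and \eqref{e-gauge} gives
\begin{equation}\label{e-sigma}
\sigma(\xi,\beta)=\kappa(\xi)
\end{equation}
whatever $\beta$ is.

\emph{Step 2: a triangular form for the pencil.} The characteristic polynomial of $x+ty$ in a faithful representation has coefficients in $\CC[t]$, independent of the point of $W$. Let $C$ be the smooth projective curve whose function field is the splitting field of this polynomial over $\CC(t)$. Thus $t$ is a map $C\to\mathbb P^1$, of some degree $d\geq1$.

Let $k=\CC(W\times C)$. The element $x+ty\in\q(k)$ has all its eigenvalues in $k$. By the Jordan decomposition, it lies in the Lie algebra of a commutative $k$-subgroup of $\Gamma$ which is the product of a split torus and a unipotent group of dimension at most one. A connected split solvable group acting on a complete variety with a $k$-point has a fixed $k$-point \cite[Proposition 15.2]{Bo}. Applying this to $\Gamma/B$, we obtain a rational map
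\[
\beta:W\times C\dashrightarrow\Gamma/B,\qquad x+ty\in\bb_\beta .
\]
Its indeterminacy locus has codimension at least two, so it does not dominate $W$. After shrinking $W$, we may assume that $\beta$ is a morphism.

\emph{Step 3: residues.} Fix two tangent vectors at a point of $W$, and evaluate all 2-forms on them. For $s\in C$ put
\[
F(s)=\sigma\bigl(x+t(s)y,\ \beta(\cdot,s)\bigr),\qquad
F'(s)=\sigma\bigl(y+t(s)^{-1}x,\ \beta(\cdot,s)\bigr).
\]
The lifts $g$ of Step 1 can be chosen on Zariski open subsets of $W\times C$. Hence $F$ is a regular function on $\{t\ne\infty\}$, $F'$ is a regular function on $\{t\ne0\}$, and $F=tF'$. By \eqref{e-sigma}, $F=\kappa(x)$ at all points over $t=0$, $F=\kappa(x+y)$ at all points over $t=1$, and $F'=\kappa(y)$ at all points over $t=\infty$.

The differential
\[
\frac{F\,dt}{t(t-1)}=\frac{F'\,dt}{t-1}
\]
on $C$ has poles only over $0$, $1$ and $\infty$. At a point with ramification index $e$ over these values, its residue is $-e\kappa(x)$, $e\kappa(x+y)$ and $-e\kappa(y)$ respectively. The sum of the residues is $d\,\bigl(\kappa(x+y)-\kappa(x)-\kappa(y)\bigr)$, and it is zero.
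\end{proof}

\subsection{Completeness of the integrals}

\begin{theorem}\label{t-liou}
Every joint level set of $\cA$ in $\cN$ is isotropic for $\Omega$. On every irreducible admissible $Z$, the transcendence degree of $\cA|_Z$ is half the generic rank of $\Omega$.

In particular, on every symplectic leaf $L$ of $M\git H$ the algebra $\cA$ has transcendence degree $\frac12\dim L$, and each nonempty joint level set is Lagrangian, that is, isotropic of pure dimension $\frac12\dim L$.
\end{theorem}

\begin{proof}
Let $m$ be a family in a level set and let $\xi=\Phi\circ m$. The invariants of $\xi$, $\xi_+$ and $\xi_-$ are constant. After shrinking $W$, each of these three families takes values in one orbit. By Lemma \ref{l-borel}(c) and Proposition \ref{p-res},
\[
m^*\Omega=\kappa(\xi)-\kappa(\xi_+)=\kappa(\xi_-).
\]
The involution $\theta$ preserves Kirillov-Kostant forms. Hence
\[
\kappa(\xi_-)=\kappa(\theta\xi_-)=\kappa(-\xi_-)=-\kappa(\xi_-),
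\]
and $m^*\Omega=0$.

At a generic $m\in Z$, let $D$ be the span of the Hamiltonian vectors of $\cA$ in $T_mZ/\ker\Omega$. By \eqref{e-ham}, $\dim D$ is the transcendence degree of $\cA|_Z$, and $D^\perp$ is the image of the tangent space to the level set. The subspace $D$ is isotropic by Lemma \ref{l-comm}, and $D^\perp$ is isotropic by the first part of the proof. So $D$ is Lagrangian.

On a leaf, the image of $L\to\operatorname{Spec}\cA$ thus has dimension $\frac12\dim L$. Every component of every fiber has dimension at least $\frac12\dim L$, and isotropy gives the reverse inequality.
\end{proof}

\section{Periodic and open spin Calogero-Moser chains}\label{s-appl}

\subsection{Integrability of the chains and of their real forms}\label{s-chains}
Take $X=G^E$ and $\Gamma=G^E\times G^E$. Let $\theta$ exchange the copy of $G$ acting on $g_i$ from the left with the copy acting on $g_{i-1}$ from the right, for $1\le i\le n$. In the open case, let $\theta$ act by $\theta_\ell$ and $\theta_r$ on the two remaining copies. The gauge group $H$ is the identity component of $\Gamma^\theta$.

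The algebras $I$ and $J$ are the Hamiltonians and the conservation laws of the introduction. Note that in the open case $p_1$ retains all of $x_0$ modulo $K_\ell$ and all of $y_{n+1}$ modulo $K_r$, and not only their restrictions to $\kf_\ell$ and $\kf_r$. For homogeneous $c$, the polynomials $c(\xi_++t\xi_-)$ and $c(\xi+t\theta\xi)$ in $t$ have the same span of coefficients. So $\cA$ is generated by the coefficients of \eqref{e-int}.

Suppose that $G,\theta_\ell,\theta_r$ are defined over $\RR$, and let $G_\RR$ be the identity component of $G(\RR)$. For a collection of real coadjoint orbits with complexification $\cO$, the level set of the moment map in $T^*G_\RR^E$ is open in $\cN(\RR)$. By a \emph{real leaf} we mean a connected component of $L(\RR)$, where $L=Z/H$ is a leaf with a real point. The map $Z(\RR)\to L(\RR)$ is a submersion whose kernel is tangent to the real gauge orbits. So the strata of the real reduced space are locally isomorphic to real leaves. If $G_\RR$ is compact, all real points have closed complex orbits \cite{Bi}, and these strata are the orbit type strata of \cite{SL}.

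\begin{theorem}\label{t-chains}
Consider a periodic or an open spin CM chain, with arbitrary $G$, $n$, $\theta_\ell$, $\theta_r$ and $\cO$. On every complex leaf and on every real leaf the following holds.
\begin{itemize}
\item[(a)] The Hamiltonians $c(x_i)$ form a superintegrable system with conservation laws $J$. All the conclusions of Corollary \ref{c-super} hold.
\item[(b)] The coefficients of the polynomials \eqref{e-int} Poisson commute, generate an algebra containing the Hamiltonians, and form a Liouville integrable system. All their joint level sets are isotropic.
\end{itemize}
\end{theorem}

\begin{proof}
For complex leaves this is Corollary \ref{c-super} and Theorem \ref{t-liou}.

Complex conjugation permutes the leaves, so a leaf $L$ with a real point is defined over $\RR$, and so is $L^\circ$. Since $L$ is smooth and irreducible, $L(\RR)$ is a manifold of real dimension $\dim_\CC L$, and every proper subvariety of $L$ meets it in a nowhere dense set. The algebras $I$, $\cA$, $J$ have real generators. The ranks of their differentials and the identities \eqref{e-ker} at a real point are unaffected by extension of scalars. The complete flows of real Hamiltonians preserve real points. So all the statements hold on each component of $L(\RR)$.
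\end{proof}

In particular, on a real leaf each component of a fiber of $p_1$ in $L^\circ$ is a product of a torus and a vector space, and the flows of the Hamiltonians on it are linear. The finite partition in Theorem \ref{t-super} restricts to real points in the same way, so it also covers real points with non-closed gauge orbits.

\subsection{The number of independent Hamiltonians}\label{s-rank}
On an arbitrary leaf this number is determined by stabilizers.

\begin{proposition}\label{p-stab}
Let $L=Z/H$ be a leaf of a chain and let $m=(x_i,g_i)\in Z^\circ$. Let $S=H_m$, with Lie algebra $\mathfrak s$, and let $\xi=\Phi(m)$. Then
\[
\dim\cB_L=\dim\Bigl(\bigoplus_{i\in E}\g_{x_i}\Bigr)^S-\dim(\hh_\xi/\mathfrak s)^S ,
\]
where $\g_{x_i}$ and $\hh_\xi$ are the stabilizer subalgebras, and $h\in S$ acts on $\g_{x_i}$ by $\Ad_{h_i}$.
\end{proposition}

\begin{proof}
We have $V_I(m)\subset(\ker d\Phi_m)^S$. By Lemma \ref{l-leaf}, the latter space is tangent to $Z$, and it is killed by $dp_1$. So \eqref{e-ker} gives $\ker dp_1=(\ker d\Phi_m)^S+\hh m$ in $T_mZ$. The quotient of this space by $\hh m$ has dimension $\dim\cB_L$. Finally, $\ker d\Phi_m$ consists of the variations $\delta x_i=0$, $\delta g_i=a_ig_i$ with $a_i\in\g_{x_i}$, and its intersection with $\hh m$ is $\hh_\xi m\simeq\hh_\xi/\mathfrak s$.
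\end{proof}

On the regular part studied in \cite{R} there is a closed formula. Let $\g=\bigoplus_s\g_s$ be semisimple, with simple ideals $\g_s$ of rank $r_s$, and put $r=\sum r_s$. Let $n_s$ be the number of $i\in\{1,\dots,n\}$ for which $\cO_i$ has a nonzero component in $\g_s$. Fix a maximal torus $T$ with Lie algebra $\tf$.

In the periodic case, call a point regular if $g_1\cdots g_n$ is conjugate to an element $a\in T$ with $a_\alpha\ne1$ for all roots $\alpha$. In the open case, assume that $\theta_\ell=\theta_r$ acts by $-1$ on $\tf$; this is the complexification of the setting of \cite{R}. Call a point regular if $g_0\cdots g_n\in K_\ell aK_r$ for some $a\in T$ with $a_\alpha^2\neq1$ for all $\alpha$. In both cases regularity is an open condition.

\begin{lemma}\label{l-torus}
Let $O$ be a nonzero orbit in a simple Lie algebra of rank $r$. Every fiber of the projection $O\to\tf$ has codimension at least $r$.
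\end{lemma}

\begin{proof}
Let $y$ be a generic point of a component $Y$ of a fiber. Let $T'$ be the identity component of its stabilizer in $T$, and let $e=\dim T'$. A linear action of a torus has finitely many stabilizers, so $T'$ fixes $Y$ pointwise. Thus $T_yY$ lies in the symplectic subspace $U=(T_yO)^{T'}$.

The projection is the moment map of $T$. So $T_yY$ is also orthogonal to $[\tf,y]\subset U$, which has dimension $r-e$. Since $O$ spans the Lie algebra, $T'$ acts with finite kernel on $O$, and hence on $T_yO$. Therefore $U$ has codimension at least $e$ in $T_yO$.
\end{proof}

\begin{theorem}\label{t-rank}
Let $Z$ be an irreducible component of $\cN$ containing a regular point. Then
\[
\dim\cB_Z=\sum_sr_s\max(n_s,1)\ \text{ in the periodic case},\qquad
\dim\cB_Z=\sum_sr_s(n_s+1)\ \text{ in the open case}.
\]
\end{theorem}

\begin{proof}
If $\cO_i$ has zero component in $\g_s$, then $c(x_i)=c(x_{i-1})$ for all invariants $c$ of $\g_s$. This gives the upper bounds.

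For the lower bounds we use the gauge fixing of \cite{R}. A regular point is gauge equivalent to one with $g=(1,\dots,1,a)$. In this gauge $x_i-x_{i-1}=\mu_i$ for $i\in E'$, where $E'=\{2,\dots,n\}$ in the periodic case and $E'=\{1,\dots,n\}$ in the open case. The remaining equations are, respectively,
\[
x_n-a^{-1}x_n=\mu_1+\dots+\mu_n,\qquad\text{and}\qquad x_0|_{\kf_\ell}=\mu_\ell,\quad (a^{-1}x_n)|_{\kf_r}=-\mu_r .
\]
By the regularity of $a$, they determine the root components of $x_n$ uniquely in terms of $a$ and $\mu$. The Cartan component $z\in\tf$ of $x_n$ is free. The only constraint on $\mu\in\cO$ is $\sum_i(\mu_i)_\tf=0$ in the periodic case. Let $Y$ run over the irreducible components of the variety of allowed $\mu$. Then $Z$ is the closure of the $H$-saturation of one of the varieties $\{(z,a,\mu):\mu\in Y\}$, and on this variety $x_i=z+u_i(a,\mu)$.

Let $c_1,\dots,c_r$ be basic invariants of $\g$, of degrees $d_k$. Replace $z$ by $z/\varepsilon$ and let $\varepsilon\to0$. The rescaled Hamiltonians are polynomial in $\varepsilon$, with limits
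\[
\varepsilon^{d_k}c_k(x_n)\to c_k(z),\qquad
\varepsilon^{d_k-1}\bigl(c_k(x_i)-c_k(x_{i-1})\bigr)\to(\nabla c_k(z),\mu_i),\quad i\in E'.
\]
The rank of the differential cannot increase in the limit. For regular $z$, the vectors $\nabla c_k(z)$ form a basis of $\tf$. Hence $\dim\cB_Z\ge r+\delta$, where $\delta$ is the dimension of the image of $Y$ under the map $\mu\mapsto((\mu_i)_\tf)_{1\le i\le n}$. In the periodic case we use here that $(\mu_1)_\tf$ is determined by the other components.

By Lemma \ref{l-torus}, the fibers of this map have codimension at least $\sum n_sr_s$ in $\cO$. In the open case $Y=\cO$, so $\delta\ge\sum n_sr_s$. In the periodic case $Y$ has codimension at most $\sum_{n_s>0}r_s$, so $\delta\ge\sum_{n_s>0}(n_s-1)r_s$. These are the required bounds.
\end{proof}

The same numbers are valid near any smooth real point of $Z$. If $\g$ is simple and all $\cO_i$ are nonzero, they are $nr$ and $(n+1)r$, as in \cite{R}. For semisimple $\g$, nonvanishing of the orbits does not guarantee these values. For example, take the periodic chain with $n=2$ and $\g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with $\cO_1$ and $\cO_2$ nonzero and lying in different summands. It has $2$ independent Hamiltonians, whereas $nr=4$.

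\subsection{Concluding remarks}

\begin{remark}
Theorem \ref{t-super} allows any connected reductive $H\subset G^E\times G^E$. So it applies to the gauge group of any finite graph with edge set $E$.

Theorem \ref{t-liou} extends to graphs as well. Suppose that $\Gamma=H_0\supset H_1\supset\dots\supset H_N=H$, where each $H_j$ is the identity component of the fixed point group of an involution of $H_{j-1}$. For a vertex of valence $v$ one uses the chain $G^v\supset G^{v-1}\supset\dots\supset G$. Let $\cA$ be generated by the algebras of the individual steps, as in \cite{PY}. These commute with each other, because the algebra of step $j$ consists of $H_j$-invariants. On a level set, the proof of Theorem \ref{t-liou} shows that the Kirillov-Kostant forms of $\Phi|_{\hh_{j-1}}$ and $\Phi|_{\hh_j}$ agree for every $j$. So $\Omega$ vanishes there, and the theorem follows as before.
\end{remark}

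\begin{remark}
The notion of stratified superintegrability in \cite{CJRX} contains an additional topological requirement: the characteristic quotients of the presymplectic pieces should assemble into one Hausdorff stratified space. Ma and Zhang \cite{MZ} showed that the quotient formed in this way need not be Hausdorff. We make no claim about it, nor about Whitney conditions for the partition in Theorem \ref{t-super}.
\end{remark}

\begin{thebibliography}{CJRX}

\bibitem[BKV]{BKV} D. Baraglia, M. Kamgarpour, R. Varma, \emph{Complete integrability of the parahoric Hitchin system}, arXiv:1608.05454.

\bibitem[Bi]{Bi} D. Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. 93 (1971), 459--475.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[CJRX]{CJRX} Z. Chen, K. Jiang, N. Reshetikhin, H. Xiao, \emph{Superintegrability of stratified symplectic spaces}, arXiv:2609.01953.

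\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[FF]{FF} L. Feh\'er, M. Fairon, \emph{Integrable systems from Poisson reductions of generalized Hamiltonian torus actions}, arXiv:2507.12051.

\bibitem[Gi]{Gi} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001), 511--519.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem[LL]{LL} J. C. Lee, S. Lee, \emph{Symplectic leaves of meromorphic Hitchin systems}, arXiv:2606.31123.

\bibitem[LN]{LN} L.-C. Li, Z. Nie, \emph{Liouville integrability of a class of integrable spin Calogero-Moser systems and exponents of simple Lie algebras}, arXiv:1007.3898.

\bibitem[Lo]{Lo} I. Losev, \emph{Algebraic Hamiltonian actions}, arXiv:math/0601023.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire 33 (1973), 81--105.

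\bibitem[MZ]{MZ} G. Ma, J. Zhang, \emph{Stratified superintegrability of spin Calogero-Moser-Sutherland systems}, arXiv:2611.01002.

\bibitem[PY]{PY} D. Panyushev, O. Yakimova, \emph{Poisson-commutative subalgebras of $S(\g)$ associated with involutions}, arXiv:1809.00350.

\bibitem[R]{R} N. Reshetikhin, \emph{Periodic and open classical spin Calogero-Moser chains}, arXiv:2302.14281.

\bibitem[R1]{R1} N. Reshetikhin, \emph{Degenerate integrability of spin Calogero-Moser systems and the duality with the spin Ruijsenaars systems}, arXiv:math/0202245.

\bibitem[R2]{R3} N. Reshetikhin, \emph{Spin Calogero-Moser models on symmetric spaces}, arXiv:1903.03685.

\bibitem[SL]{SL} R. Sjamaar, E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991), 375--422.

\bibitem[Z]{Z} N. T. Zung, \emph{Reduction and integrability}, arXiv:math/0201087.

\end{thebibliography}

\end{document}
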